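\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\osc}{osc}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}

\title{The Cost of Precision in Subset Selection\\ for Expected Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ independent random variables, we want to choose $k$ of them whose maximum is as large as possible in expectation. Mehta, Nadav, Psomas and Rubinstein, and independently Segev and Singla, gave efficient approximation schemes for this problem. The running times of both are doubly exponential in $1/\eps$.

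We determine the optimal dependence on $\eps$. A deterministic algorithm finds a $(1-\eps)$-approximation in time $2^{O(1/\sqrt{\eps})}\cdot\tilde O(N)$, where $N$ is the total support size. Under the Exponential Time Hypothesis, no algorithm runs in $2^{o(1/\sqrt\eps)}$ times a polynomial in the input length, and there is no FPTAS unless $\mathrm P=\mathrm{NP}$. For variables with monotone hazard rate, we show that ranking by the top $1/k$ quantile obtains a $1-O(1/\log k)$ fraction of both the optimal expected largest value and the optimal expected second largest value. No score-based rule has an error of smaller order.
\end{abstract}

\section{Introduction}

A decision maker knows the distributions of $n$ independent random variables and may keep only $k$ of them. The values are then realized, and the payoff is the largest, or the second largest, of the values kept. Two examples are the following.
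\begin{description}[style=unboxed,leftmargin=0cm]
\item[Shortlisting bidders] An ad platform has time to evaluate only $k$ advertisers before running a second price auction. The largest value on the shortlist is the welfare, and the second largest is the revenue~\cite{MNPR20,GXZ24}.
\item[Forming a team] A team of $k$ people enters a contest and is judged by its best submission~\cite{KR18}.
\end{description}

Mehta, Nadav, Psomas and Rubinstein~\cite{MNPR20} gave two algorithms for this problem. The first is a $(1-\eps)$-approximation for the expected largest value. It sorts the variables into $C(\eps)=(1/\eps)^{\tilde O(1/\eps)}$ types and guesses how many to take from each type, which takes time $O(n\log^{C(\eps)}k)$. The second applies to variables with monotone hazard rate (MHR). It ranks them by their top $1/\sqrt k$ quantile, and they prove that this loses a factor of at most $32$ for the largest value and at most $1000$ for the second largest. They also show that for arbitrary distributions the second largest value is hard to approximate within any constant.

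The first algorithm is almost linear in $n$, but doubly exponential in $1/\eps$. The known hardness results concern exact optimization only, so they do not even exclude a running time polynomial in $1/\eps$.

\subsubsection*{Our contribution}

\paragraph{An optimal approximation scheme.}
Our main result is that the cost of accuracy $\eps$ is $2^{\Theta(1/\sqrt\eps)}$. We give a deterministic $(1-\eps)$-approximation for the expected largest value whose running time is $2^{O(1/\sqrt\eps)}$ times a near-linear function of the input size (Theorem~\ref{thm:alg}). It needs no assumption on $k$ or on the distributions. Under the Exponential Time Hypothesis (ETH) the exponent is optimal up to a constant factor, even if an arbitrary polynomial dependence on the input size is allowed (Theorem~\ref{thm:hard}). The same construction rules out an FPTAS unless $\mathrm P=\mathrm{NP}$.

\paragraph{An asymptotically optimal score for MHR distributions.}
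Using the top $1/k$ quantile in place of the top $1/\sqrt k$ quantile, we reduce the factors $32$ and $1000$ to $2.51$ and $4.2$ for every $k\ge2$. Moreover, both factors are $1+O(1/\log k)$ (Theorem~\ref{thm:quant}). An error of order $1/\log k$ is unavoidable for any rule that scores the variables one at a time (Theorem~\ref{thm:score}).

\subsubsection*{Additional related work}

The largest value problem is also called $k$-MAX or non-adaptive ProbeMax. Solving it exactly is NP-hard~\cite{GGM10,CHL16,MNPR20}. Chen et al.~\cite{CHL16} gave the first PTAS. Segev and Singla~\cite{SS21} gave an EPTAS independently of~\cite{MNPR20}; it also enumerates counts of exponentially many types. Gravin, Xu and Zhou~\cite{GXZ24} obtain ratio $1-O(\sqrt{\ln k/k})$ in polynomial time, which together with brute force gives a scheme running in time $n^{\tilde O(1/\eps^2)}$. For the more general setting of position auctions they obtain time $\mathrm{poly}(n)+2^{O(\eps^{-8})}$, provided $k\ge\log n$. Recently, Liu~\cite{Liu26} gave a PTAS for the expected sum of the top values under packing constraints and ruled out an FPTAS for that class. That lower bound is inherited from two-dimensional knapsack and does not apply to a cardinality constraint. Score-based rules for this problem go back to Kleinberg and Raghu~\cite{KR18}.

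Our algorithm builds on several known ideas. Additive descriptions of the distribution of a maximum appear in~\cite{CHL16}, concave relaxations in~\cite{GXZ24}, and the use of a linear program for variables of small influence in~\cite{SS21}. We also use color coding~\cite{AYZ95} and the classical entropy bound for monotone functions~\cite{BS67,VW96}. Writing a linear program over an unfolded recursion and rounding it from the root down is an established method; see Bamas, Li and Rohwedder~\cite{BLR25}. What we add is a recursion that confines each partial sum to a box, at a precision chosen so that both the size of the program and the variance of the rounding are governed by geometric series. In the lower bound, we split a formula into a few groups as in~\cite{PW10}, and create a gap with an error-correcting code as in~\cite{KLM19}.

\section{Model}\label{sec:model}

Let $X_1,\dots,X_n$ be independent nonnegative random variables with CDFs $F_1,\dots,F_n$, and let $2\le k\le n$. For $S\subseteq[n]$, let $Y_\ell(S)$ be the $\ell$-th largest of $(X_i)_{i\in S}$, and put $\opt_\ell=\max_{|S|=k}\E[Y_\ell(S)]$. We abbreviate $\opt=\opt_1$ and
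\[
f(S)=\E[Y_1(S)]=\int_0^\infty\Big(1-\prod_{i\in S}F_i(t)\Big)dt .
\]
For vectors $v_1,\dots,v_n$ we write $v_S=\sum_{i\in S}v_i$.

In Section~\ref{sec:scheme}, each $X_i$ is given by its rational values and their rational probabilities. We write $N$ for the total number of support points and $|I|$ for the length of the input in bits. In Section~\ref{sec:quantile}, each $X_i$ is continuous and has the following property.

\begin{definition}[MHR]
A nonnegative continuous random variable $X$ is MHR if its hazard rate is nondecreasing. Equivalently, $\Lambda(t)=-\ln\Pr[X>t]$ is a convex function from $[0,\infty)$ to $[0,\infty]$.
\end{definition}

We use ETH in the form given by the sparsification lemma~\cite{IPZ01}: for some $\delta_0>0$, satisfiability of 3CNF formulas with $\mu$ clauses cannot be decided in time $O(2^{\delta_0\mu})$.

\section{An Optimal Scheme for Expected Largest Value}\label{sec:scheme}

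We begin with the lower bound.

\begin{theorem}\label{thm:hard}
Maximizing the expected largest value has no FPTAS unless $\mathrm P=\mathrm{NP}$. Assuming ETH, for every $C\ge1$ there is a $c>0$ such that no algorithm finds a $(1-\eps)$-approximation, for all inputs and all $\eps$, in time $O(2^{c/\sqrt\eps}|I|^C)$.
\end{theorem}

The proof is in Appendix~\ref{app:hard}. It hides a string of $m$ bits in each CDF, as perturbations of size about $1/m$. The first-order effects of the perturbations cancel, and the second-order effect, of size about $1/m^2$, tests whether the selected strings add up to a target. Thus accuracy $\eps$ is enough to check about $1/\sqrt\eps$ constraints. Our main theorem matches this bound.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $\eps\in(0,1)$, finds a set $S$ of size $k$ with $f(S)\ge(1-\eps)\opt$ in time
\[
2^{O(1/\sqrt\eps)}\cdot N\log^{O(1)}N .
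\]
\end{theorem}

Here an arithmetic operation on the input numbers counts as one step. Such operations are needed only in the initial rounding, and the bit complexity is $2^{O(1/\sqrt\eps)}|I|^{O(1)}$. We outline the algorithm now and give the proof in Appendix~\ref{app:alg}.

First, we represent $X_i$ by the nonincreasing vector of values of $-\ln F_i$ on a grid. The objective becomes a smooth concave function of the sum of the selected vectors. If we round a fractional solution without bias, the first-order error has mean zero and the expected loss is bounded by the variance. It therefore suffices to control the sum to within $\sqrt\eps$ in a suitable Euclidean norm.

Second, bounded monotone vectors can be covered by $2^{O(1/\sqrt\eps)}$ boxes of diameter $\sqrt\eps$. We can thus afford to guess a box containing the optimal sum. This alone is not enough, since a fractional solution in that box may have large variance when it is rounded.

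Third, we reduce the variance by recursion. Variables with tiny vectors are easy to round. The optimum contains only $\mathrm{poly}(1/\eps)$ other variables, and we split these repeatedly into two parts of at most half the total mass, plus one variable in between. A part at depth $d$ has mass $O(2^{-d})$, and we confine its sum to a box of diameter $O(2^{-3d/4}\sqrt\eps)$. There are at most $2^d$ such parts, so depth $d$ contributes $O(2^{-d/2}\eps)$ to the variance. Naming one such box takes about $2^{-d/4}/\sqrt\eps$ bits.

Guessing the boxes of all parts together would be too expensive. Instead we use a linear program with variables for each sequence of choices along a \emph{single} path of the recursion. Its size is $2^{O(1/\sqrt\eps)}$, because $\sum_d2^{-d/4}$ converges. Its rounding has variance $O(\eps)$, because $\sum_d2^{-d/2}$ converges.

\section{Quantile Based Algorithm}\label{sec:quantile}

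We now turn to MHR variables. For $p>1$, define $\alpha_p^{(i)}$ by $\Pr[X_i>\alpha_p^{(i)}]=1/p$. The \emph{$p$-quantile rule} keeps the $k$ variables with the largest $\alpha^{(i)}_p$. The rule of~\cite{MNPR20} is the case $p=\sqrt k$.

\begin{theorem}\label{thm:quant}
For MHR variables, the set $S$ chosen by the $k$-quantile rule satisfies
\[
\E[Y_1(S)]\ge\max\Big\{\frac1{2.51},\frac{\ln k-0.22}{\ln k+1}\Big\}\opt_1,
\qquad
\E[Y_2(S)]\ge\max\Big\{\frac1{4.2},\frac{\ln k-0.59}{\ln k+1}\Big\}\opt_2 .
\]
\end{theorem}

We do not claim that these constants are tight, but the rate of convergence is. A \emph{score-based rule} assigns each variable a number that depends only on its distribution (and on $n,k,\ell$), and keeps the $k$ highest, breaking ties by index.

\begin{theorem}\label{thm:score}
For $\ell\in\{1,2\}$ and all sufficiently large $k$, there is an MHR instance on which every score-based rule obtains at most $(1-\Omega(1/\log k))\opt_\ell$.
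\end{theorem}

Theorem~\ref{thm:quant} follows from one lemma, which applies to every quantile and every order statistic. It uses the standard comparison between MHR and exponential variables~\cite{BP96}. Let $E_{(1)}\ge\dots\ge E_{(k)}$ be the order statistics of $k$ independent exponential variables of mean $1$.

\begin{lemma}\label{lem:quant}
Let $\lambda=\ln p$ and $1\le\ell\le k$. For MHR variables, the set $S$ chosen by the $p$-quantile rule satisfies
\[
\E[Y_\ell(S)]\ge\frac{\E[\min\{E_{(\ell)},\lambda\}]}{\E[\max\{E_{(1)},\lambda\}]}\cdot\opt_\ell .
\]
\end{lemma}

\begin{proof}
Call the numerator $A$ and the denominator $U$. Scale the variables so that the smallest score in $S$ is $\lambda$. The function $\Lambda_i(t)=-\ln\Pr[X_i>t]$ is convex and vanishes at $0$, so $\Lambda_i(t)/t$ is nondecreasing. Let $E$ be exponential with mean $1$.

For $i\in S$ we have $\Lambda_i(\lambda)\le\lambda$, hence $\Lambda_i(t)\le t$ for $t\le\lambda$. So $X_i$ stochastically dominates $\min\{E,\lambda\}$. For $i\notin S$ we have $\Lambda_i(\lambda)\ge\lambda$, hence $\Lambda_i(t)\ge t$ for $t\ge\lambda$. So $X_i$ is dominated by $\max\{E,\lambda\}$.

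Let $O$ attain $\opt_\ell$, and let $M$ be the largest value in $O\setminus S$, or $0$ if this set is empty. By independence, $\E[\min\{Y_\ell(S),\lambda\}]\ge A$ and $\E[\max\{M,\lambda\}]\le U$. If $Y_\ell(O)>M$, then the top $\ell$ members of $O$ all lie in $S$, so $Y_\ell(O)\le Y_\ell(S)$. In every outcome, therefore,
\[
Y_\ell(O)-Y_\ell(S)\le(M-Y_\ell(S))^+\le\max\{M,\lambda\}-\min\{Y_\ell(S),\lambda\}.
\]
Taking expectations gives $\opt_\ell\le\E[Y_\ell(S)]+U-A$. Since $\E[Y_\ell(S)]\ge A$ and $U\ge A$, the right side is at most $(U/A)\E[Y_\ell(S)]$.
\end{proof}

Appendix~\ref{app:quant} evaluates this ratio and proves Theorem~\ref{thm:score}. It also shows that the change of quantile is needed: for $p=\sqrt k$, the worst-case ratio tends to $1/2$.

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Both parts of the theorem use the following construction.

\begin{lemma}\label{lem:gadget}
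Let $v_1,\dots,v_n\in\{0,1\}^m$ and $2\le k\le n$. For $|S|=k$, let $u(S)$ be the number of coordinates in which $v_S$ is not $1$. In time $n\cdot\mathrm{poly}(k,m)$ we can construct $X_1,\dots,X_n$ with the following property. If some set has $u=0$, then every $(1-\eps)$-approximate solution $S$ has $u(S)\le32k^2m^3\eps$.
\end{lemma}

\begin{proof}
Extend each vector to length $2m$ by setting $v_i(m+j)=1-v_i(j)$. For $j\in[2m]$ define
\[
g_i(j)=2m-j+v_i(j),\qquad
G(j)=k(2m-j)+\begin{cases}1&j\le m,\\k-1&j>m.\end{cases}
\]
Each $g_i$ is nonnegative and nonincreasing, and $0\le G(j)\le2km$. Let $q=1-1/(km)$. Place $2m$ consecutive half-open intervals on the line, starting at $0$, where interval $j$ has length $q^{-G(j)}\le16$. Their total length is $T\le32m$. Define $F_i(t)=q^{g_i(j)}$ on interval $j$, and $F_i(t)=1$ for $t\ge T$. This is the CDF of a variable with at most $2m+1$ values, and all the numbers have $\mathrm{poly}(k,m)$ bits.

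Let $|S|=k$ and $\Delta_j=v_S(j)-1$ for $j\le m$. Then $g_S(j)-G(j)=\Delta_j$ and $g_S(m+j)-G(m+j)=-\Delta_j$. Hence
\[
f(S)=T-\sum_{j=1}^m\big(q^{\Delta_j}+q^{-\Delta_j}\big).
\]
A summand is $2$ if $\Delta_j=0$. Otherwise it is at least $q+q^{-1}\ge2+(km)^{-2}$. So if some set has $u=0$, then $\opt=T-2m\le32m$, and every $S$ has $f(S)\le\opt-u(S)/(km)^2$. The lemma follows.
\end{proof}

\paragraph{No FPTAS.}
Exact Cover by 3-Sets is NP-complete~\cite{GJ79}. Given an instance with $m=3k$ elements, apply Lemma~\ref{lem:gadget} to the indicator vectors of the sets. If an exact cover exists, a $(1-\eps)$-approximation with $\eps=1/(64k^2m^3)$ must return one.

\paragraph{The reduction from 3SAT.}
Fix a constant $k$, and take a 3CNF formula with $\mu$ clauses. Divide the clauses into $k$ groups of size at most $\lceil\mu/k\rceil$. An \emph{item} is a pair $(a,\alpha)$, where $a$ is a group and $\alpha$ is an assignment to its variables that satisfies all of its clauses. There are $n\le k2^{3\lceil\mu/k\rceil}$ items. If some group has no item, we reject.

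By~\cite{Jus72}, there is a polynomial-time map $\mathrm{Enc}:\{0,1\}^{3\mu}\to\{0,1\}^s$ with $s=O(\mu)$ such that the images of distinct strings differ in at least $\gamma s$ positions, for an absolute constant $\gamma\in(0,1]$. The vector of an item consists of the following blocks, each of length $s$.
\begin{itemize}
\item There is a block for each group $a$. It is all ones for the items of group $a$, and zero for the other items.
\item There is a block for each pair of groups $a<b$. For an item of one of these groups, list the values that it gives to the variables shared by $a$ and $b$, in a fixed order, pad with zeros, and apply $\mathrm{Enc}$. The block is this codeword if the item is in group $a$, and its complement if the item is in group $b$. For all other items it is zero.
\end{itemize}
The dimension is $m\le k^2s$. Apply Lemma~\ref{lem:gadget} to these vectors.

\paragraph{Completeness.}
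Restricting a satisfying assignment to each group gives $k$ items with $u=0$.

\paragraph{Soundness.}
Suppose $u(S)<\gamma s$. The blocks of the first kind force $S$ to contain exactly one item of each group. If two of these items disagreed on a shared variable, their common block would sum to $0$ or $2$ in at least $\gamma s$ positions. So the items are consistent, and together they satisfy the formula.

\paragraph{Running time.}
A $(1-\eps)$-approximation with $\eps=\gamma s/(64k^2m^3)$ therefore decides satisfiability. We have $1/\sqrt\eps\le C_0k^4\mu$ for an absolute constant $C_0$, and $|I|\le2^{3\mu/k}\mathrm{poly}(\mu)$. An algorithm with running time $O(2^{c/\sqrt\eps}|I|^C)$ would decide the formula in time
\[
2^{(cC_0k^4+3C/k)\mu}\,\mathrm{poly}(\mu).
\]
Choose $k$ with $3C/k\le\delta_0/3$, and then $c$ with $cC_0k^4\le\delta_0/3$. This contradicts ETH. \qed

\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

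We assume that $\eps\le1/16$ is a power of $1/2$, and obtain ratio $1-O(\eps)$. Rescaling $\eps$ then gives the theorem. All implied constants are absolute. Since $f$ is monotone, it suffices to find a set of size at most $k$. We call the indices $i\in[n]$ \emph{items}, and fix an optimal set $S^*$. To \emph{guess} a quantity is to try all of its possible values.

\subsection{Preliminaries on monotone vectors}

For a nonempty interval $I$ of integers, $\first(I)$ and $\last(I)$ are its smallest and largest elements. A \emph{box} is a set $[l,u]=\{v:l\le v\le u\}$. The next lemma is a discrete form of a classical bound; see~\cite{BS67} and~\cite[Theorem~2.7.5]{VW96}. We include a proof because we need to list the boxes.

\begin{lemma}\label{lem:bracket}
Let $s,g\ge1$ be integers. In time $2^{O(g)}\mathrm{poly}(s)$ we can list $2^{O(g)}$ boxes in $\R^s$ that cover all nonincreasing vectors in $[0,1]^s$. Each box $[l,u]$ has corners in $g^{-1}\mathbb Z^s$ and satisfies $\frac1s\sum_x(u(x)-l(x))^2\le36/g^2$.
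\end{lemma}

\begin{proof}
Fix a nonincreasing $v\in[0,1]^s$, and let $\osc(I)=v(\first(I))-v(\last(I))$. Start from the interval $[s]$ at depth $0$. Whenever an interval $I$ at depth $e$ has $\osc(I)^2>2^e/g^3$, split it into parts of sizes $\lceil|I|/2\rceil$ and $\lfloor|I|/2\rfloor$. Singletons are never split.

The oscillations at one depth sum to at most $1$, so at most $\min\{2^e,g^{3/2}2^{-e/2}\}$ intervals are split at depth $e$. Using the first bound when $2^e\le g$ and the second otherwise, we find at most $6g$ splits in total, and at most $7g$ leaves. A leaf $I$ at depth $e$ has $|I|\le\lceil s/2^e\rceil$, so it is a singleton or has $|I|\le2s/2^e$. In both cases $(|I|/s)\osc(I)^2\le2/g^3$.

On each leaf $I$ put $l=\lfloor g\,v(\last(I))\rfloor/g$ and $u=(\lfloor g\,v(\first(I))\rfloor+1)/g$. Then $v\in[l,u]$, and $u-l\le\osc(I)+2/g$ on $I$. Therefore
\[
\frac1s\sum_x(u(x)-l(x))^2\le2\cdot7g\cdot\frac2{g^3}+\frac8{g^2}=\frac{36}{g^2}.
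\]
The box is determined by a binary tree with at most $6g$ internal nodes and a nonincreasing sequence of at most $14g$ integers from $\{0,\dots,g\}$. There are $2^{O(g)}$ such pairs. We list them all and keep the boxes that satisfy the required bound.
\end{proof}

\subsection{The algorithm and its analysis}

\paragraph{Step 1: from distributions to vectors.}
We first find the scale of $\opt$, by the threshold argument for prophet inequalities~\cite{SC84}. Let $\beta(\tau)$ be the sum of the $k$ largest numbers $\E[(X_i-\tau)^+]$. Clearly $\opt\le\tau+\beta(\tau)$. Let $S$ attain $\beta(\tau)$, and let $\pi=\Pr[Y_1(S)>\tau]$. For each $i\in S$, the other variables in $S$ are all at most $\tau$ with probability at least $1-\pi$. Hence
\[
\opt\ge f(S)\ge\pi\tau+(1-\pi)\beta(\tau)\ge\min\{\tau,\beta(\tau)\}.
\]
Let $M=\max_i\E[X_i]$, which we may assume is positive. We have $\beta(M/2)\ge M/2$, and $\beta\le kM$ always. So $O(\log k)$ doublings find a $\tau$ with $\beta(\tau)\ge\tau$ and $\beta(2\tau)<2\tau$. After scaling by $1/\tau$, we have $1\le\opt\le4$.

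Let $D=\eps^{-2}$, and let $L$ be the least power of two that is at least $1+2\log_2(1/\eps)$. For each item compute a nonnegative vector $h_i$, indexed by $\{0,1,\dots,D\}$, whose entries approximate the following numbers from below to within $\eps^2/n$:
\[
h_i(0)\approx\E[(X_i-1/\eps)^+],\qquad
h_i(x)\approx\min\{L,-\ln F_i(x\eps)\}\quad(x\in[D]).
\]
We take the entries to be dyadic numbers with $O(\log(n/\eps))$ bits. Replacing $h_i(x)$ by $\max_{x'\ge x}h_i(x')$ for $x\in[D]$, we may assume that $h_i$ is nonincreasing on $[D]$. Our objective will be the increasing concave function
\[
\Phi(v)=v(0)+\eps\sum_{x=1}^D\big(1-e^{-v(x)}\big).
\]

\begin{claim}\label{cl:disc}
If $|S|\le k$, then $h_S(0)\le6$ and $|f(S)-\Phi(h_S)|=O(\eps)$.
\end{claim}

\begin{proof}
Let $G(t)=\Pr[Y_1(S)>t]$. Since $G$ is monotone, $\int_0^{1/\eps}G$ is within $\eps$ of $\eps\sum_{x=1}^DG(x\eps)$. Also $|G(x\eps)-(1-e^{-h_S(x)})|\le\eps^2$. Indeed, if no item of $S$ is capped at $L$ in coordinate $x$, then $h_S(x)$ is within $\eps^2$ of $-\ln(1-G(x\eps))$. If some item is capped, then $1-G(x\eps)$ and $e^{-h_S(x)}$ are both at most $e^{1-L}\le\eps^2$. These errors contribute at most $\eps D\eps^2=\eps$.

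For $t\ge1/\eps$, Markov's inequality gives $G(t)\le4\eps$. Considering the events that exactly one variable exceeds $t$, we get
\[
(1-4\eps)\sum_{i\in S}\Pr[X_i>t]\le G(t)\le\sum_{i\in S}\Pr[X_i>t].
\]
Let $b=\sum_{i\in S}\E[(X_i-1/\eps)^+]$. Integrating gives $(1-4\eps)b\le\int_{1/\eps}^\infty G\le b$. The integral is at most $4$, so $b\le6$, and the integral is within $24\eps$ of $b$. Finally, $0\le b-h_S(0)\le\eps^2$.
\end{proof}

\paragraph{Step 2: blocks and a weighted norm.}
Let $r_-=\log_2\eps$ and $r_+=\log_2L$. Partition $[D]$ into \emph{blocks} $R_r$, for $r_-\le r\le r_+$, according to the value of $h_{S^*}(x)$:
\[
R_{r_+}:\ h_{S^*}(x)\ge L,\qquad
R_r:\ 2^r\le h_{S^*}(x)<2^{r+1}\ \ (r_-<r<r_+),\qquad
R_{r_-}:\ h_{S^*}(x)<2\eps.
\]
The blocks are intervals, so we can guess them among $2^{O(\log^2(1/\eps))}$ possibilities. Empty blocks are ignored from now on.

If the top block is nonempty, let $x_0=\last(R_{r_+})$, and guess $\theta\in\{1,\frac12,\frac14,\dots\}$ with $L\le\theta h_{S^*}(x_0)<2L$. Since $h_{S^*}(x_0)\le nL$, there are $O(\log n)$ possibilities. Define $a_i(x)=\theta h_i(x_0)$ for $x\in R_{r_+}$, and $a_i(x)=h_i(x)$ for every other $x\in\{0,\dots,D\}$. Then $a_i\le h_i$, and $a_i$ is nonincreasing on each block. For $x\in R_r$ we have
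\begin{equation}\label{eq:levels}
a_{S^*}(x)<2^{r+1},\qquad\text{and}\qquad a_{S^*}(x)\ge2^r\ \text{ if }r>r_-.
\end{equation}
Moreover $\Phi(a_{S^*})\ge\Phi(h_{S^*})-\eps De^{-L}\ge\opt-O(\eps)$.

Put $\lambda_r=2^r-1$ for $r\ge1$, and $\lambda_r=0$ for $r\le0$. Step 3 will guarantee that our solution is at least $\lambda_r$ on $R_r$. This allows us to measure errors in the seminorm
\[
\|v\|^2=\eps\sum_re^{-\lambda_r}\sum_{x\in R_r}v(x)^2 .
\]
Let $W_r=\eps e^{-\lambda_r}|R_r|$ be the total weight of block $r$.

\begin{claim}\label{cl:weights}
$4^rW_r=O(2^{-|r|})$ for every $r$.
\end{claim}

\begin{proof}
For $r>r_-$ we have $\eps|R_r|(1-e^{-2^r})\le\Phi(h_{S^*})=O(1)$, so $\eps|R_r|=O(\max\{1,2^{-r}\})$. The same bound holds for $r=r_-$, because $\eps D=2^{-r_-}$. Hence $4^rW_r=O(2^r)$ for $r\le0$, and $4^rW_r=O(4^re^{-2^r})=O(2^{-r})$ for $r\ge1$.
\end{proof}

\paragraph{Step 3: heavy items, colors and labels.}
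Let $\delta=\eps^4$. An item is \emph{light} if all coordinates of $a_i$ are at most $\delta$, and \emph{heavy} otherwise. Let $T^*$ be the set of heavy items of $S^*$. By Claim~\ref{cl:disc} and~\eqref{eq:levels},
\[
\delta|T^*|\le a_{S^*}(0)+\sum_ra_{S^*}(\first(R_r))\le6+4L .
\]
So $|T^*|\le\kappa$, where $\kappa:=(6+4L)/\delta=\mathrm{poly}(1/\eps)$.

By~\cite{FKS84} (see also~\cite{AYZ95}), there is an explicit family of $(\kappa\log n)^{O(1)}$ maps $[n]\to[\kappa^2]$, each evaluated in time $(\kappa\log n)^{O(1)}$, such that every set of size at most $\kappa$ is mapped injectively by one of them. We guess a map that is injective on $T^*$, and call its values \emph{colors}.

The \emph{label} of a heavy item $i$ is the integer vector $c(i)$ with
\[
c_0(i)=1,\qquad c_r(i)=\lfloor\kappa\,a_i(\last(R_r))\rfloor\quad(r\ge1).
\]
The label of a set is the sum of the labels of its items. The labels of all subsets of $T^*$ lie in the set $\cC$ of vectors with entries in $\{0,\dots,2L\kappa\}$, and $|\cC|=2^{O(\log^2(1/\eps))}$. We guess the label $c^*$ of $T^*$; in particular $c_0^*\le\min\{k,\kappa\}$.

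The light items are handled by the polytope
\[
Z=\Big\{\sum_{i\text{ light}}\xi_ia_i\ :\ 0\le\xi_i\le1,\ \sum_i\xi_i\le k-c_0^*\Big\},
\]
together with the following constraints on $z\in Z$:
\begin{equation}\label{eq:check}
z(\last(R_r))+c_r^*/\kappa\ge\lambda_r\qquad(r\ge1).
\end{equation}
The point $z^*=a_{S^*\setminus T^*}$ lies in $Z$. It satisfies~\eqref{eq:check}, by~\eqref{eq:levels} and because the floors lose at most $|T^*|/\kappa\le1$ in total. Conversely, suppose that $z\in Z$ satisfies~\eqref{eq:check} and that $T$ is any set of heavy items with label $c^*$. Then monotonicity within blocks gives
\begin{equation}\label{eq:floor}
a_T(x)+z(x)\ge\lambda_r\qquad\text{for all $r$ and all }x\in R_r .
\end{equation}

\paragraph{Step 4: boxes at each depth.}
Let $p_r=(1+|r|)^{-2}$, so that $\sum_rp_r<3$. The \emph{mass} of a set $T$ of heavy items is the additive function
\[
\mass(T)=\frac{|T|}\kappa+\sum_rp_r2^{-(r+1)}a_T(\first(R_r)).
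\]
By~\eqref{eq:levels}, $\mass(T^*)\le4$. Let $\mu_d=4\cdot2^{-d}$, and let $d^*=O(\log(1/\eps))$ be the least $d$ with $\mu_d<1/\kappa$. The boxes below constrain coordinates $1,\dots,D$ and leave coordinate $0$ free.

\begin{claim}\label{cl:boxes}
For $0\le d\le d^*$ we can list a family $\cB_d$ of boxes with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\mass(T)\le\mu_d$, then $a_T$ lies in some box of $\cB_d$.
\item Any two points of one box are at distance at most $\rho_d$ in $\|\cdot\|$, where $\rho_d^2=O(2^{-3d/2}\eps)$.
\item $\log|\cB_d|=O\big(\log(1/\eps)+2^{-d/4}/\sqrt\eps\big)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\mass(T)\le\mu_d$, then on $R_r$ the vector $a_T$ is nonincreasing and at most $A_r=\mu_d2^{r+1}/p_r$. Apply Lemma~\ref{lem:bracket} to $R_r$ with $g_r=\lceil p_r2^{-d/4}/\sqrt\eps\,\rceil$, and scale the boxes by $A_r$. Let $\cB_d$ consist of all products of one box for each block. This gives (i). There are $O(\log(1/\eps))$ blocks and $\log|\cB_d|=O(\sum_rg_r)$, which gives (iii). For (ii), the squared diameter is at most
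\[
\sum_rW_rA_r^2\frac{36}{g_r^2}
=O\Big(2^{-3d/2}\eps\sum_r\frac{4^rW_r}{p_r^4}\Big)
=O\Big(2^{-3d/2}\eps\sum_{r\in\mathbb Z}2^{-|r|}(1+|r|)^8\Big),
\]
by Claim~\ref{cl:weights}. The last series converges.
\end{proof}

\paragraph{Step 5: a recursive relaxation.}
For a color $j$, a label $c$ and a box $B$, let
\[
Q(j,c,B)=\conv\{a_i:\ i\text{ is heavy, has color $j$ and label $c$, and }a_i\in B\}.
\]
For a possibly empty interval $J$ of colors, $c\in\cC$ and $B\in\cB_d$, we define a polytope $P_d(J,c,B)$. If $c=0$, it is $\{0\}$. If $c\ne0$ and $d=d^*$, it is empty. Otherwise,
\begin{equation}\label{eq:rec}
P_d(J,c,B)=\conv\bigcup_\sigma\Big[B\cap\Big(Q(j,c',B')+P_{d+1}(J_{<j},c^1,B^1)+P_{d+1}(J_{>j},c^2,B^2)\Big)\Big].
\end{equation}
Here $+$ is the Minkowski sum, and $J_{<j}$ and $J_{>j}$ are the colors of $J$ below and above $j$. An \emph{option} $\sigma$ consists of a color $j\in J$, labels $c',c^1,c^2\in\cC$ that sum to $c$, and boxes $B'\in\cB_d$ and $B^1,B^2\in\cB_{d+1}$.

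The next two lemmas show that this relaxation contains the optimum and can be rounded with small variance.

\begin{lemma}\label{lem:complete}
Suppose that $T\subseteq T^*$ has label $c$, has all its colors in $J$, and has mass at most $\mu_d$. If $a_T\in B\in\cB_d$, then $a_T\in P_d(J,c,B)$.
\end{lemma}

\begin{proof}
We use downward induction on $d$. The statement is clear for $T=\emptyset$. Otherwise $\mass(T)\ge1/\kappa$, so $d<d^*$. The items of $T$ have distinct colors. Order them by color and choose a weighted median $i$, so that the sets $T^1$ and $T^2$ of items before and after $i$ each have mass at most $\mu_d/2=\mu_{d+1}$. By Claim~\ref{cl:boxes}(i), there are boxes $B'\in\cB_d$ and $B^1,B^2\in\cB_{d+1}$ containing $a_i$, $a_{T^1}$ and $a_{T^2}$, respectively. These boxes, the color of $i$, and the labels of $i,T^1,T^2$ form an option. By induction, $a_T=a_i+a_{T^1}+a_{T^2}$ lies in the corresponding term of~\eqref{eq:rec}.
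\end{proof}

\begin{lemma}\label{lem:round}
For every $y\in P_d(J,c,B)$ there is a random set $T$ of heavy items, which always has label $c$ and distinct colors in $J$, such that
\[
\E[a_T]=y\qquad\text{and}\qquad\E\|a_T-y\|^2\le V_d,
\]
where $V_{d^*}=0$ and $V_d=2\rho_d^2+2V_{d+1}$. Moreover, $V_0=O(\eps)$.
\end{lemma}

\begin{proof}
Again we use downward induction. If $c=0$, take $T=\emptyset$. Otherwise $d<d^*$. Each term of~\eqref{eq:rec} is convex, so $y$ is a convex combination $\sum_\sigma\pi_\sigma y_\sigma$ of one point from each of some of the terms. Each such point lies in $B$ and has the form $y_\sigma=q+y^1+y^2$, with one summand from each of the three polytopes.

Sample $\sigma$ with probability $\pi_\sigma$. Given $\sigma$, make three independent choices: an item $i$ from a convex combination representing $q$, and sets $T^1,T^2$ obtained inductively from $y^1,y^2$. Let $T=\{i\}\cup T^1\cup T^2$. The three parts use disjoint sets of colors and their labels sum to $c$. Also $\E[a_T\mid\sigma]=y_\sigma$, so $\E[a_T]=y$.

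Given $\sigma$, the errors $a_i-q$, $a_{T^1}-y^1$ and $a_{T^2}-y^2$ are independent and have mean zero. Thus
\[
\E\|a_T-y\|^2=\E\|y_\sigma-y\|^2+\E\|a_i-q\|^2+\E\|a_{T^1}-y^1\|^2+\E\|a_{T^2}-y^2\|^2 .
\]
Boxes are convex, so $y,y_\sigma\in B$ and $a_i,q\in B'$. The first two terms are therefore at most $\rho_d^2$ each. The last two are at most $V_{d+1}$ each. Finally,
\[
V_0=\sum_{d<d^*}2^{d+1}\rho_d^2=O\Big(\eps\sum_{d\ge0}2^{-d/2}\Big)=O(\eps).\qedhere
\]
\end{proof}

\paragraph{Putting everything together.}
Guess a box $B^*\in\cB_0$ containing $a_{T^*}$, and solve the following program to additive error $O(\eps)$:
\begin{equation}\label{eq:prog}
\max\ \Phi(y+z)\quad\text{subject to}\quad y\in P_0([\kappa^2],c^*,B^*),\quad z\in Z,\quad z\text{ satisfies }\eqref{eq:check}.
\end{equation}
Guesses for which the program is infeasible are skipped. For the correct guesses, Lemma~\ref{lem:complete} shows that $(a_{T^*},z^*)$ is feasible. So the solution that we find has $\Phi(y+z)\ge\opt-O(\eps)$.

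Apply Lemma~\ref{lem:round} to $y$, obtaining a random set $T$ of exactly $c_0^*$ heavy items. By~\eqref{eq:floor}, both $a_T+z$ and its mean $y+z$ are at least $\lambda_r$ on $R_r$. On $[\lambda_r,\infty)$, the second derivative of $1-e^{-t}$ is at least $-e^{-\lambda_r}$. Expand $\Phi$ around $y+z$ by Taylor's theorem. The linear term has mean zero, so
\begin{equation}\label{eq:taylor}
\E[\Phi(a_T+z)]\ge\Phi(y+z)-\tfrac12\E\|a_T-y\|^2\ge\opt-O(\eps).
\end{equation}
We fix an outcome $T$ whose value is at least the expectation minus $\eps$. We explain below how to find one deterministically.

It remains to round $z=\sum_i\xi_ia_i$. First round each $\xi_i$ down to a multiple of $1/n$. While more than $D+2$ of the $\xi_i$ are fractional, choose $D+3$ of them. Move these in a nonzero direction that preserves $\sum_i\xi_ia_i$ and $\sum_i\xi_i$, until one of them reaches $0$ or $1$. Then round them down to multiples of $1/n$ again, which keeps the numbers short. After at most $n$ moves, let $T'=\{i:\xi_i=1\}$.

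We have $|T'|\le k-c_0^*$. Since the items are light, each coordinate of $z$ has lost at most $\delta$ in the first rounding, at most $(D+3)\delta$ in all the moves together, and at most $(D+2)\delta$ at the end. The total is at most $3\eps^2$, so $\Phi$ decreases by at most $(1+\eps D)\,3\eps^2=O(\eps)$. Hence $S=T\cup T'$ has size at most $k$, and
\[
\Phi(h_S)\ge\Phi(a_S)\ge\opt-O(\eps).
\]
Every guess that is not skipped, correct or not, produces a set $S$ of size at most $k$. We evaluate $\Phi(h_S)$ to within $\eps$ for each one and return the best. By Claim~\ref{cl:disc} and $\opt\ge1$, the output has value at least $(1-O(\eps))\opt$.

\subsection{Running time}

Step 1 takes $N\cdot\mathrm{poly}(1/\eps,\log N)$ operations, on numbers of length polynomial in $|I|$ and $1/\eps$. All later steps use only the rounded vectors. There are $2^{O(1/\sqrt\eps)}\log^{O(1)}n$ guesses in total. We show that each takes time $2^{O(1/\sqrt\eps)}n\log^{O(1)}n$.

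\paragraph{Writing the linear program.}
Unfold~\eqref{eq:rec} into a tree. A node for a polytope $P_d(J,c,B)$ defined by~\eqref{eq:rec} has one child for each option, and each option has three children, one for each summand. A leaf represents some $Q(j,c,B)$, or $\{0\}$, or the empty set. By Claim~\ref{cl:boxes}(iii), the number of nodes is at most a constant times
\[
\prod_{d<d^*}3\kappa^2|\cC|^2|\cB_d||\cB_{d+1}|^2
=2^{O(\log^3(1/\eps)+\eps^{-1/2}\sum_d2^{-d/4})}=2^{O(1/\sqrt\eps)}.
\]
Give each node a pair of variables $(\pi,y)\in[0,1]\times\R^{D+1}$, with $\pi=1$ at the root, and impose the following constraints.
\begin{itemize}[nosep]
\item The pair at a non-leaf polytope node is the sum of the pairs at its options.
\item An option and its three children have the same $\pi$, and its $y$ is the sum of theirs. Also $\pi l\le y\le\pi u$ on coordinates $1,\dots,D$, where $[l,u]$ is the box $B$ of its parent.
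\item At a leaf representing a set $Q$, the pair lies in $\conv\big(\{(0,0)\}\cup(\{1\}\times Q)\big)$.
\end{itemize}
By induction from the leaves, the constraints in the subtree of a polytope $P$ allow exactly the pair $(0,0)$ and the pairs with $0<\pi\le1$ and $y/\pi\in P$. So they describe the first constraint of~\eqref{eq:prog}. A solution also supplies the decompositions of $y$ needed in Lemma~\ref{lem:round}.

In the objective, replace $1-e^{-t}$ by a concave piecewise linear function that is within $\eps^2$ of it on $[0,\infty)$, with $\mathrm{poly}(1/\eps)$ pieces and $O(\log(1/\eps))$-bit coefficients. This changes $\Phi$ by at most $\eps$ and makes~\eqref{eq:prog} a linear program in $2^{O(1/\sqrt\eps)}$ variables.

\paragraph{Solving it.}
We use the following results of~\cite[Chapter~6]{GLS88}. For a rational polytope, linear optimization and separation reduce to each other in time polynomial in the dimension and in the bit length of the vertices and queries. Within the same time, an optimization oracle lets us write any given point of the polytope as a convex combination of points returned by the oracle.

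The items enter our program only through $Z$ and the leaf polytopes. These have dimension at most $D+2$, and their vertices have $\mathrm{poly}(1/\eps,\log n)$ bits. We optimize a linear function over a leaf polytope by scanning the items. We optimize over $Z$ by taking the best $k-c_0^*$ light items of positive value, or all such items if there are fewer. Each call takes $n$ times a polynomial in $1/\eps$, $\log n$ and the length of the query.

Apart from these polytopes, the program has $2^{O(1/\sqrt\eps)}$ explicit constraints with short coefficients. We can therefore separate over its feasible region, and hence solve it, in time $2^{O(1/\sqrt\eps)}n\log^{O(1)}n$. In the same time we obtain the coefficients $\xi_i$ for $z$ and the distribution over items at each leaf.

\paragraph{Rounding.}
Each run of the procedure in Lemma~\ref{lem:round} makes at most $2\kappa$ random choices, namely an option and an item for each member of $T$. Once some initial choices are fixed, the remaining calls are independent. So the conditional expectation of $e^{-a_T(x)}$ can be computed from the leaves up by averages and products, and that of $a_T(0)$ by averages and sums. This gives the conditional expectation of $\Phi(a_T+z)$ to within $\eps/(4\kappa)$, in time $2^{O(1/\sqrt\eps)}\log^{O(1)}n$. Fixing each choice in turn to maximize this estimate loses at most $\eps$ relative to the expectation in~\eqref{eq:taylor}. Rounding the light items takes at most $n$ Gaussian eliminations of size $O(D)$. This completes the proof of Theorem~\ref{thm:alg}. \qed

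\section{Proofs missing from Section~\ref{sec:quantile}}\label{app:quant}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
We apply Lemma~\ref{lem:quant} with $\lambda=\ln k$. A union bound gives
\[
\E[\max\{E_{(1)},\lambda\}]\le\lambda+\int_\lambda^\infty ke^{-t}dt=\ln k+1.
\]
For the numerators, use $\E[\min\{E_{(\ell)},\lambda\}]=\lambda-\int_0^\lambda\Pr[E_{(\ell)}\le t]\,dt$, together with
\begin{align*}
\int_0^\lambda\Pr[E_{(1)}\le t]\,dt&\le\int_0^\lambda\exp(-ke^{-t})\,dt\le\int_1^\infty\frac{e^{-u}}u\,du<0.22,\\
\int_0^\lambda\Pr[E_{(2)}\le t<E_{(1)}]\,dt&=\int_0^\lambda ke^{-t}(1-e^{-t})^{k-1}dt=(1-1/k)^k<0.37.
\end{align*}
This proves the two bounds that depend on $k$. Both increase with $k$, and at $k=3$ they exceed $1/2.4$ and $1/4.2$, respectively. For $k=2$, direct integration shows that the denominator is $\ln2+7/8<1.5682$, and that the numerators for $\ell=1,2$ are $5/8$ and $3/8$. The ratios exceed $1/2.51$ and $1/4.2$.
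\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Let $\nu=\E[E_{(\ell)}]=\sum_{j=\ell}^k1/j\le\ln k+1$. Let the first $k$ variables be exponential with mean $1$, and let the next $k$ be uniform on $[\nu,\nu+1/k]$. All of them are MHR. A score-based rule takes one of the two groups in full, so it obtains at most $\nu+1/k$.

Now take $\ell$ uniform variables and $k-\ell$ exponential ones. The $\ell$-th largest value is always at least $\nu$. It is at least $\nu+1$ if $\ell$ of the exponentials exceed $\ln k+2$. The number that do so converges in distribution to a Poisson variable with mean $e^{-2}$. So for large $k$ this event has probability at least some constant $c>0$, and $\opt_\ell\ge\nu+c$. The ratio is at most $(\nu+1/k)/(\nu+c)=1-\Omega(1/\log k)$.
\end{proof}

\paragraph{The rule with $p=\sqrt k$.}
Let $\lambda=\frac12\ln k$ and $\ell\in\{1,2\}$. Since $\Pr[E_{(\ell)}>\lambda]\to1$, the numerator in Lemma~\ref{lem:quant} is $(\frac12-o(1))\ln k$. The denominator is at most $\ln k+1$, so the rule has ratio at least $\frac12-o(1)$. Conversely, take $k$ exponential variables with mean $1$ and $k$ variables uniform on $[\lambda,\lambda+1]$. The rule selects the uniform variables and obtains at most $\lambda+1$, whereas $\opt_\ell\ge\ln k-1$. The worst-case ratio therefore tends to $1/2$ for both objectives.

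\end{document}
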